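\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\ar}{\alpha}
\newcommand{\bb}{\beta}
\newcommand{\kp}{\kappa}
\newcommand{\ld}{\lambda}
\newcommand{\sg}{\sigma}
\newcommand{\ven}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Ex}{\mathbf E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\begin{document}

\begin{center}
{\large\bf Exact Lyapunov exponents for the Lax pair of the\\
Adler (lattice Krichever-Novikov) system}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.3cm}
\centerline{\bf Abstract}
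\vspace{.2cm}

\noindent
Nijhoff [Phys.\ Lett.\ A {\bf 297} (2002) 49--58] derived a Lax pair for Adler's
equation Q4 from its consistency around the cube. We use consistency to construct
an infinite-parameter family of translation-invariant random solutions on $\ZZ^d$,
and we find the spectrum of the Lax pair on each of them. The Lyapunov exponent is
the Green function of $\Delta-2$ for a hyperbolic metric on the punctured elliptic
curve, and the density of states is this function times the hyperbolic area. For
the basic member of the family, the growth of the joint moments of products of Lax
matrices is given exactly by hyperbolic metrics with conical points.

\section{Introduction}

Adler's lattice equation \cite{Adler} is the superposition rule for the B\"acklund
transformations of the Krichever-Novikov (KN) equation \cite{KN}. Under the name Q4
it heads the classification of Adler, Bobenko and Suris \cite{ABS}. Nijhoff
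\cite{Nij} established that it is consistent on a multidimensional lattice, and
deduced a $2\times2$ Lax pair whose spectral parameter lies on an elliptic curve.
The same method was found independently in \cite{BS}. Later work related Q4 to other
elliptic lattices \cite{AS} and produced its soliton solutions \cite{AN}.

These results do not tell us how the Lax problem behaves on a solution that is
neither periodic nor a localised perturbation of a regular background. The natural
solutions of this kind are stationary random ones, and their spectral data are the
Lyapunov exponent and the density of states. For lattices with a rational spectral
parameter several results exist. The density of states is known in Gibbs ensembles
of the Toda lattice \cite{Spohn} and of related chains \cite{GGGM}. Invariant
product measures are known for discrete KdV and Toda systems \cite{CS} and for
certain Yang-Baxter maps \cite{SU}. A few random matrix products have an explicit
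Lyapunov exponent, cf.\ \cite{Dyson,MTW}. The growth rate of the moments of such a
product is the leading eigenvalue of a transfer operator, which can seldom be found
in closed form, cf.\ \cite{CTT}. To our knowledge neither an invariant measure of
this kind nor any of these spectral quantities has been obtained for Q4.

In the present paper we obtain all of them for complex-valued solutions. The
simplest of our random solutions is a Markov chain along every increasing lattice
path. On it the Lax matrices with lattice parameter $\ar$ and spectral parameter
$\kp$ have the Lyapunov exponent
\begin{equation}\label{eq:series}
G_0(\ar,\kp)=\frac12\sum_{\ell}\Big(\cosh\ell\,\log\coth\frac{\ell}{2}-1\Big)\ ,
\end{equation}
where $\ell$ runs over the lengths of all geodesics from $\ar$ to $\kp$ on a
once-punctured torus with its Poincar\'e metric.

The closest earlier work comes from another subject. The kernel of our Markov chain
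is Kontsevich's Hecke kernel for the sphere with four marked points \cite{Kont};
proofs of commutativity by birational substitution are developed in \cite{KO}.
Etingof, Frenkel and Kazhdan \cite{EFK} showed that Hecke operators satisfy a second
order differential equation, found their asymptotics at the marked points, and
identified the leading eigenvalue with the Poincar\'e metric. The case $D=0$ of
Lemma \ref{lem:metric} below is essentially theirs, and we follow their strategy.
Their theory, including its twisted version \cite{EFK2}, is set in Hilbert spaces
with unitary weights. The Lax problem requires real, non-unitary weights, for which
we supply the estimates and the positivity argument. To our knowledge the resulting
cone metrics, and their role in the spectrum of Q4, are new.

\section{The lattice KN system and its Lax pair}

Let $\wp,\zeta,\sg$ be the Weierstrass functions of a period lattice $\Lambda$, and
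let $r(x)=4x^3-g_2x-g_3$ have the roots $e_1,e_2,e_3$. Put
$\Sigma=\CC/\frac12\Lambda$. A collection of complex parameters is called
\emph{admissible} if their images in $\Sigma$ are distinct and nonzero. Let $(a,A)$,
$(b,B)$, $(c,C)$ be the values of $(\wp,\wp')$ at $\ar$, $\bb$, $\bb-\ar$. Adler's
equation is $Q(u,\wt u,\wh u,\wh{\wt u};\ar,\bb)=0$, where the accents denote the
two lattice shifts and
\begin{align}
&(a-b)\,Q(x,y,p,q;\ar,\bb)\nonumber\\
&\quad=A\big[(x-b)(p-b)-(a-b)(c-b)\big]\big[(y-b)(q-b)-(a-b)(c-b)\big]\nonumber\\
&\qquad+B\big[(x-a)(y-a)-(b-a)(c-a)\big]\big[(p-a)(q-a)-(b-a)(c-a)\big]\nonumber\\
&\qquad-ABC(a-b)\ .\label{eq:Q}
\end{align}
The right-hand side vanishes at $\bb=-\ar$, so $Q$ is defined for all admissible
$\ar,\bb$. We also need
\begin{gather*}
H(x,y,z)=\Big(xy+xz+yz+\frac{g_2}{4}\Big)^2-(x+y+z)(4xyz-g_3)\ ,\qquad
h_\ar(x,y)=\frac{H(x,y,a)}{A}\ ,\\
Y_\ar(y;\xi)=\frac{\sg^2(\xi+\ar)}{\sg^2(\xi-\ar)}\,\frac{y-y_+}{y-y_-}\ ,\qquad
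x=\wp(\xi)\ ,\quad y_\pm=\wp(\xi\pm\ar)\ .
\end{gather*}
By the addition theorem, $h_\ar=A^{-1}(x-a)^2(y-y_+)(y-y_-)$. Its discriminant in
$y$ is $r(x)$, and
\begin{equation}\label{eq:dY}
\partial_y\log Y_\ar=-\frac{\wp'(\xi)}{h_\ar}\ ,\qquad
\partial_\ar\log Y_\ar=\wp'(\xi)\frac{\partial_xh_\ar}{h_\ar}+4\zeta(\xi)\ .
\end{equation}
For the second formula, note that the two factors $\sg^2(\xi\pm\ar)(y-y_\pm)$ depend
on $\xi,\ar$ only through $\xi\pm\ar$, and that their product is
$-\sg(2\ar)\sg^4(\xi)h_\ar$.

We take the following facts from \cite{Adler,Nij,ABS}.
\begin{enumerate}
\item The equation has the symmetries of the square and is consistent on $\ZZ^d$.
\item $QQ_{pq}-Q_pQ_q=ABC\,h_\ar(x,y)$ and $QQ_{yq}-Q_yQ_q=-ABC\,h_\bb(x,p)$.
\item For generic $x=\wp(\xi)$, the equation $Q=0$ is obtained by clearing
denominators in the three-leg form
\begin{equation}\label{eq:leg}
Y_\ar(y;\xi)=Y_\bb(p;\xi)\,Y_{\ar-\bb}(q;\xi)\ .
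\end{equation}
By symmetry there is such a form centred at each vertex.
\item As $\bb\to\ar$, $(\ar-\bb)^2Q$ tends to a nonzero multiple of $(x-q)(y-p)$.
This is read off from the expanded coefficients in \cite{Nij}.
\end{enumerate}

Now set $\bb=\kp$ and define $2\times2$ matrices $\cN,\cM$ by
\[
\begin{pmatrix}-Q|_{q=0}\\ Q_q\end{pmatrix}
=\cN(x,y)\begin{pmatrix}p\\1\end{pmatrix}
=\cM(x,p)\begin{pmatrix}y\\1\end{pmatrix}\ .
\]
The Lax matrix of \cite{Nij} is $L_\kp(y,x;\ar)=\cN/\sqrt{\det\cN}$, the unimodular
matrix of the M\"obius map $p\mapsto q$. Its sign will not matter. For a solution on
$\ZZ^d$ with parameters $\ar_1,\dots,\ar_d$, let $\Pi_\kp(n)$ be the ordered product
of Lax matrices along a path from $0$ to $n\in\ZZ^d$, with inverses on backward
steps. By the Lax equations it does not depend on the path.

\paragraph{Two Jacobians.}
Differentiate the three-leg forms using (\ref{eq:dY}). At fixed $x,q$ we find
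$dp/dy=h_\bb(x,p)/h_\ar(x,y)=h_\ar(p,q)/h_\bb(y,q)$. Hence the \emph{flip} of the
path $x,y,q$ into the path $x,p,q$ satisfies
\begin{equation}\label{eq:flip}
\frac{d^2y}{|h_\ar(x,y)h_\bb(y,q)|}=\frac{d^2p}{|h_\bb(x,p)h_\ar(p,q)|}\ ,
\end{equation}
where $d^2y$ is Lebesgue measure on $\CC$. At fixed $x,y$, and with $\bb=\kp$, we find
\begin{equation}\label{eq:jac}
\frac{dq}{dp}=-\frac{h_\kp(y,q)}{h_{\ar-\kp}(y,p)}\ .
\end{equation}

\paragraph{Half-periods.}
A half-period $\omega$ defines a M\"obius involution
$\iota:\wp(\eta)\mapsto\wp(\eta+\omega)$. Quasi-periodicity of $\sg$ gives
$Y_{\ar+\omega}(\iota y;\xi)=e^{4\zeta(\omega)\xi}Y_\ar(y;\xi)$. So both the equation
$Q=0$ and the form $dy/h_\ar(x,y)$ are invariant under
\begin{equation}\label{eq:half}
(y,q,\ar)\mapsto(\iota y,\iota q,\ar+\omega)\ .
\end{equation}
The same holds with $(x,p)$ in place of $(y,q)$.

\paragraph{Norms.}
The unimodular matrices of the three involutions generate a finite group. We fix a
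Hermitian norm on $\CC^2$, of Gram determinant one, that is invariant under this
group. Points of $\PP^1$ are represented by unit vectors, and $\|P\|$ denotes the
modulus of a homogenised polynomial $P$ on unit vectors. Thus $\|x-y\|\le1$ is the
chordal distance. Put $\langle y\rangle=\|(y,1)\|$ and
$d\mu(y)=\langle y\rangle^{-4}d^2y$. Let $R(x)$ be the distance from $x$ to the set
$\cB=\{e_1,e_2,e_3,\infty\}$. The signs $\lesssim$ and $\asymp$ denote one-sided and
two-sided bounds up to positive constants.

For no $x\in\PP^1$ does $h_\ar(x,\cdot)$ vanish identically. By fact 2, $\cN$ and
$\cM$ are therefore nowhere zero: for instance, $\cN(x,y)=0$ would force
$\det\cM(x,\cdot)\equiv0$. Compactness now gives
\begin{equation}\label{eq:size}
\|h_\ar(x,y)\|\asymp\|y-y_+\|\,\|y-y_-\|\ ,\quad
\|y_+-y_-\|^2\asymp R(x)\ ,\quad
\|L_\kp^{\pm1}\|^2\asymp\|h_\ar(x,y)\|^{-1}\ ,
\end{equation}
locally uniformly in admissible parameters. Finally, every $2\times2$ matrix $M$ has
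a least expanded direction $p_*$, with $\|Mp\|\ge\|M\|\,\|p-p_*\|$. Hence
\begin{equation}\label{eq:avg}
\int\|Mp\|^t\,d\mu(p)\asymp\|M\|^t\qquad(t>-2,\ M\neq0)\ .
\end{equation}

\section{The spectrum of the Lax pair}

Let $D=\sum_{j=1}^mt_j[\kp_j]$ be a divisor on $\Sigma\setminus\{0\}$ with nonzero
real coefficients, and suppose that
\[
|D|:=|t_1|+\dots+|t_m|<2\ .
\]
The case $D=0$ is included. Let $\rho_D(\ar)|d\ar|$ be the metric of curvature $-1$
on $\Sigma$ with a cusp at $0$ and cone angles $\pi(2+t_j)$ at the $\kp_j$. That is,
\begin{equation}\label{eq:liou}
\Delta\log\rho_D=\rho_D^2\ ,\qquad
\rho_D\asymp\frac1{|\ar|\log(1/|\ar|)}\ \text{ at }0\ ,\qquad
\rho_D\asymp|\ar-\kp_j|^{t_j/2}\ \text{ at }\kp_j\ ,
\end{equation}
where $\Delta$ is the flat Laplacian. In particular $\rho_0$ is the Poincar\'e metric.
For $\kp$ distinct from $0$ and the $\kp_j$, let $G_D(\cdot,\kp)$ be the solution,
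away from these points, of
\begin{equation}\label{eq:green}
\Delta G_D=2\rho_D^2G_D\ ,\qquad
G_D(\ar,\kp)=-\tfrac12\log|\ar-\kp|+O(1)\ \text{ at }\kp\ ,
\end{equation}
that is bounded near $0$ and the $\kp_j$.

Existence of $\rho_D$ is classical \cite{Heins}, and both functions will also come
out of our proof. Both are unique. Indeed, the positive part of the difference of
two candidates for $\log\rho_D$, or for $G_D$, is bounded and subharmonic on a
punctured torus. It is therefore constant, and the equation forces the constant to
be zero. By the maximum principle $G_D$ is the minimal positive Green function, so it
is symmetric. For $D=0$ it is the automorphic resolvent kernel at $s=2$, whose
Poincar\'e series \cite[Ch.~5]{Iwa} is (\ref{eq:series}).

In the theorems below, $\ar_1,\dots,\ar_d,\kp_1,\dots,\kp_m$ are admissible.

\begin{theorem}\label{thm:lyap}
For each $D$ with $|D|<2$ there is a translation-invariant probability measure
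$\Prob_D$ on the solutions $u:\ZZ^d\to\CC$ of Adler's equation, with the following
properties.
\begin{enumerate}
\item[(a)] For each $\kp$ distinct in $\Sigma$ from $0$, the $\ar_i$ and the $\kp_j$,
and for each $n\in\ZZ^d$, almost surely
\begin{equation}\label{eq:lyap}
\lim_{N\to\infty}\frac1N\log\|\Pi_\kp(Nn)\|
=\Big|\sum_{i=1}^dn_i\,G_D(\ar_i,\kp)\Big|\ .
\end{equation}
\item[(b)] Let $\mathcal Z_N$ be the counting measure, with multiplicity, of those
$\kp\in\CC$ for which $\Pi_\kp(N,0,\dots,0)$ maps the line $p$ to the line $p'$.
Almost surely, for almost all $p,p'\in\PP^1$,
\begin{equation}\label{eq:dos}
\frac1N\,\mathcal Z_N\ \longrightarrow\ \frac1\pi\,G_D(\ar_1,\kp)\,\rho_D(\kp)^2\,d^2\kp
\end{equation}
vaguely on the set where $\kp\not\equiv0,\ar_1$ modulo $\frac12\Lambda$.
\item[(c)] Different divisors give mutually singular measures.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:mom}
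Define $\psi$ by $\psi(\wp(\xi))=1/(\rho_0(\xi)|\wp'(\xi)|)$. Under $\Prob_0$, the
values of $u$ along any increasing lattice path form a Markov chain. Its one-point
law is proportional to $\psi(x)^2d^2x$, and a step with parameter $\ar$ has the
transition probability
\begin{equation}\label{eq:markov}
\frac{\rho_0(\ar)}{4\pi}\,\frac{\psi(y)}{\psi(x)}\,\frac{d^2y}{|h_\ar(x,y)|}\ .
\end{equation}
For $|D|<2$ and $n_1,\dots,n_d\ge0$ we have, with constants independent of $n$,
\begin{equation}\label{eq:mom}
\Ex_0\prod_{j=1}^m\|\Pi_{\kp_j}(n)\|^{t_j}\ \asymp\
\prod_{i=1}^d\Big(\frac{\rho_0(\ar_i)}{\rho_D(\ar_i)}\Big)^{n_i}\ .
\end{equation}
\end{theorem}

As in \cite{Nij}, each spectral parameter is treated as an additional lattice
direction. The derivation has three steps.
\begin{enumerate}
\item Consistency gives a commuting family of positive operators, indexed by $\ar$.
They have a common positive eigenfunction.
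\item The three-leg form gives a differential equation in $\ar$ for the eigenvalue.
This equation leads to (\ref{eq:liou}).
\item The eigenfunction turns the operators into Markov kernels, which define
$\Prob_D$. The Lyapunov exponent is the response of the eigenvalue to an
infinitesimal cone at $\kp$.
\end{enumerate}

\section{Transfer operators and Liouville's equation}

Fix $D$, put $\tau=|D|/2$, and choose $\ven>0$ with $\tau+2\ven<1$. In this section
$\ar$ is any parameter such that $\ar,\kp_1,\dots,\kp_m$ are admissible. A
\emph{state} is a point $z=(x,p_1,\dots,p_m)$ of
$\Omega=(\PP^1\setminus\cB)\times(\PP^1)^m$. A step from $x$ to $y$ leads to the
state $z'=(y,q_1,\dots,q_m)$, where $q_j$ is the image of $p_j$ under
$L_{\kp_j}(y,x;\ar)$. With $\chi_j=\|L_{\kp_j}p_j\|$, define
\begin{equation}\label{eq:T}
T_\ar f(z)=\int K_\ar(z,y)f(z')\,d\mu(y)\ ,\qquad
K_\ar=\|h_\ar(x,y)\|^{-1}\prod_{j=1}^m\chi_j^{t_j}\ .
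\end{equation}
The kernel becomes non-integrable as $x$ approaches $\cB$. We control this with the
weight
\[
w(z)=R(x)^{-\ven}\prod_{t_j>0}\Big(1+\frac{\|h_{\kp_j}(x,p_j)\|}{R(x)}\Big)^{t_j/2}\ .
\]

\begin{lemma}\label{lem:est}
Uniformly in $z$, and locally uniformly in $\ar$,
\begin{equation}\label{eq:est}
K_\ar(z,y)\gtrsim1\ ,\qquad
K_\ar(z,y)\,w(z')\lesssim R(x)^{\ven/4}\,w(z)\,Z(y)\ .
\end{equation}
Here $Z$ depends on $\ar$ and $z$, but is bounded in $L^{1+\delta}(\mu)$ for some
$\delta>0$.
\end{lemma}

\begin{proof}
Write $h=\|h_\ar(x,y)\|$. By (\ref{eq:size}), $\chi_j^{\pm2}\gtrsim h$, so
$K_\ar\gtrsim h^{\tau-1}\gtrsim1$.

Both $K_\ar$ and $w$ are geometric means, with weights $|t_j|/2\tau$, of the same
quantities for the one-point divisors $\pm2\tau[\kp_j]$. For the upper bound it thus
suffices to treat $m=1$ and $t=\pm2\tau$. The case $D=0$ is covered by $\tau=0$.

Let $\varrho=\min_\pm\|y-y_\pm\|$. The larger of these two distances is at least
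$\varrho$ and is $\gtrsim R(x)^{1/2}$. Hence
\begin{equation}\label{eq:a}
h^{-k}\lesssim R(x)^{-\theta/2}\varrho^{\,\theta-2k}\qquad(0\le\theta\le k)\ .
\end{equation}
The coincidence $y_+=y_-\in\cB$ never occurs, because $2\ar\notin\Lambda$. By
compactness, at each point either $R(y)\gtrsim1$ or $h\asymp\varrho$. Hence
\begin{equation}\label{eq:b}
h^{-k}R(y)^{-l}\lesssim h^{-k}+\varrho^{-k}R(y)^{-l}\qquad(k,l\ge0)\ .
\end{equation}
By H\"older's inequality, any product of negative powers of distances from $y$ can
serve as $Z$, provided that its total exponent is less than $2$.

Let $t=2\tau$. By (\ref{eq:leg}), the vector $\cN(x,y)p$ vanishes at $y=y_+$,
$p=p_+:=\wp(\xi+\kp)$. So $\|\cN p\|\lesssim\|y-y_+\|+\|p-p_+\|$. From
(\ref{eq:size}) we get $\|y-y_+\|^2\lesssim h+R(x)$, and similarly for $p$. Together
with (\ref{eq:jac}) this gives
\[
\chi^2\lesssim1+\frac{\|h_\kp(x,p)\|+R(x)}{h}\ ,\qquad
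\chi^2\|h_\kp(y,q)\|=\|h_{\ar-\kp}(y,p)\|\lesssim1\ .
\]
Therefore
\[
K_\ar w(z')\lesssim h^{-1}R(y)^{-\tau-\ven}
+\big(\|h_\kp(x,p)\|+R(x)\big)^\tau h^{-1-\tau}R(y)^{-\ven}\ .
\]
Apply (\ref{eq:b}) and then (\ref{eq:a}), with $\theta=\ven$ in the first term and
$\theta=2\tau+\ven$ in the second. The total exponents are $2-\ven$ and
$1+\tau+\ven$, and we obtain the bound $R(x)^{\ven/2}w(z)Z(y)$.

Let $t=-2\tau$. Since $\cM$ is nowhere zero,
$\chi^2\asymp\|\cM y\|^2/h\gtrsim\|y-y_*\|^2/h$ for some point $y_*$. Thus
\[
K_\ar w(z')\lesssim h^{\tau-1}\|y-y_*\|^{-2\tau}R(y)^{-\ven}\ .
\]
Now (\ref{eq:a}) with $\theta=3\ven/2$ gives the bound $R(x)^{-3\ven/4}Z(y)$, with
total exponent $2-\ven/2$.
\end{proof}

By Vitali's theorem, $T_\ar f(z)$ is jointly continuous in $(\ar,z)$ for every
continuous $f=O(w)$. Let $\mathcal F$ be the Banach space of those real $f$ of this
kind that are invariant under the diagonal action of the involutions $\iota$, with
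norm $\sup|f|/w$. From (\ref{eq:half}) we have
$T_{\ar+\omega}f=T_\ar(f\circ\iota)=(T_\ar f)\circ\iota$. So $T_\ar$ is a bounded
operator on $\mathcal F$, where it depends only on the image of $\ar$ in $\Sigma$.
These operators commute:
\begin{equation}\label{eq:comm}
T_\ar T_\bb=T_\bb T_\ar\ .
\end{equation}
To see this, flip the intermediate variable in the double integral. The measure is
preserved by (\ref{eq:flip}), and the products of Lax matrices are preserved by the
Lax equations.

\begin{lemma}\label{lem:eig}
There are $\Psi\in\mathcal F$ with $1\lesssim\Psi\lesssim R(x)^{\ven/4}w$, and a
continuous function $\ld>0$, such that $T_\ar\Psi=\ld(\ar)\Psi$ for all $\ar$.
\end{lemma}

\begin{proof}
Start from any $z\in\Omega$ and take $m+1$ steps, with parameters $\bb_0,\dots,\bb_m$
and values $y_0,\dots,y_m$. The final state is a rational map
\[
\Theta_z:(\CC/\Lambda\times\PP^1)^{m+1}\dashrightarrow(\PP^1)^{m+1}\ .
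\]
We claim that it is dominant. Specialise to $\bb_j=\kp_j$ for $j\ge1$. By fact 4,
step $j$ is then regular for generic $y_j$ and replaces the $j$-th line by $y_{j-1}$.
The later steps move this line by an invertible M\"obius map that depends only on
$y_j,\dots,y_m$. So the final state determines $y_m,y_{m-1},\dots,y_0$ in turn. This
proves the claim. In particular $\Theta_z$ is a submersion almost everywhere.

Let $\mathcal T$ be the $(m+1)$-th power of $\int T_\bb\,d^2\bb$, the integral being
taken over a closed disc of allowed parameters. The measure $w(z')\mathcal T(z,dz')$
is the image of a density under $\Theta_z$. This density is continuous in $z$ at
almost every point, and its total mass $\mathcal Tw(z)$ is continuous. By Scheff\'e's
lemma it is continuous in $z$ as an element of $L^1$. Approximate it in $L^1$ by a
smooth density with compact support in the set where $\Theta_z$ is a submersion. It
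follows that the image measure is continuous in $z$ in total variation. By
(\ref{eq:est}) and the Arzel\`a-Ascoli theorem, $\mathcal T$ is compact on
$\mathcal F$. Its spectral radius is positive, since $\mathcal T1\gtrsim1$.

By the Krein-Rutman theorem, the nonnegative eigenfunctions of $\mathcal T$ for its
spectral radius form a nonzero finite-dimensional cone. All $T_\ar$ preserve it, by
(\ref{eq:comm}). Choose a nonzero closed convex invariant subcone of least dimension.
Each $T_\ar$ has an eigenvector in this subcone, by the Perron-Frobenius theorem. The
corresponding eigenspace meets the subcone in an invariant cone, which must have the
same dimension. So each $T_\ar$ is a scalar there. We obtain a common eigenfunction
$\Psi\ge0$, $\Psi\ne0$, with a continuous eigenvalue $\ld$.

Suppose $\Psi(z)=0$. Then $T_{\bb_0}\cdots T_{\bb_m}\Psi(z)=0$ for all $\bb_i$, so
$\Psi\circ\Theta_z=0$ almost everywhere. This contradicts dominance, so $\Psi>0$ on
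$\Omega$. Fix $\ar$ and restrict the integral (\ref{eq:T}) to a closed disc of $y$
that avoids $\cB$. Since $K_\ar\gtrsim1$, we get $\ld(\ar)\Psi\gtrsim1$. The upper
bound follows from (\ref{eq:est}).
\end{proof}

\begin{lemma}\label{lem:ode}
The eigenvalue is smooth and satisfies $\partial_\ar^2\ld=U\ld$ with $U$ holomorphic,
where $\partial_\ar$ is the complex (Wirtinger) derivative.
\end{lemma}

\begin{proof}
Let $d_i=r'(e_i)/4$ and $S_i(x)=((x-e_i)^2-d_i)/(2\sqrt{d_i})$. With suitable square
roots, comparison of coefficients gives
\begin{gather}
S_i'S_k'-S_iS_k''-S_i''S_k=\delta_{ik}\ ,\qquad
S_1S_2'-S_1'S_2={\rm i}\,S_3\quad\text{(and cyclically)}\ ,\label{eq:S}\\
h_\ar(x,y)=\sum_{i=1}^3v_i(\ar)S_i(x)S_i(y)\ ,\qquad
v_i=-\frac{2((a-e_i)^2-d_i)}{A}\ .\nonumber
\end{gather}
The duplication formula reads $v_i^2=4(\wp(2\ar)-e_i)$, and $v_i\sim1/\ar$ at $0$.
Hence $v_1'=-v_2v_3$, and cyclically. With (\ref{eq:S}) this yields, for
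$h=h_\ar(x,y)$,
\begin{equation}\label{eq:dh}
\partial_\ar h=h\,\partial_x\partial_yh-\partial_xh\,\partial_yh\ .
\end{equation}

Put $p_0=x$, $\kp_0=0$, $\nu_0=-\frac12$, and $\nu_j=t_j/4$ for $j\ge1$. Let
$h^{(j)}=h_{\ar-\kp_j}(p_j,y)$ and $F=\Psi\prod_{j\ge0}\langle p_j\rangle^{4\nu_j}$.
By (\ref{eq:jac}), the eigenvalue equation becomes
\begin{equation}\label{eq:aff}
\ld(\ar)F(z)=\int\Phi\,d^2y\ ,\qquad
\Phi=g(y,q_1,\dots,q_m)\prod_{j=0}^m|h^{(j)}|^{2\nu_j}\ ,
\end{equation}
where $g=F\prod_{j\ge1}|h_{\kp_j}(y,q_j)|^{-t_j/2}$ has no explicit dependence on
$\ar$. By Fubini's theorem, $\Phi$ is locally integrable in $(\ar,z)$ for almost
every $y=\wp(\eta)$. Fix such a $y$ and consider the holomorphic vector fields
\[
V_0=\sum_{j=0}^mh^{(j)}\partial_{p_j}\ ,\qquad
V_1=\partial_\ar+\sum_{j=0}^m(\partial_yh^{(j)})\,\partial_{p_j}\ .
\]
By (\ref{eq:dY}) they send $\log Y_{\ar-\kp_j}(p_j;\eta)$ to $-\wp'(\eta)$ and to
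$4\zeta(\eta)$ respectively, for every $j$. The three-leg form centred at $y$ is
$Y_{\kp_j}(q_j;\eta)=Y_\ar(x;\eta)/Y_{\ar-\kp_j}(p_j;\eta)$. So both fields annihilate
every $q_j$. Moreover, by (\ref{eq:dh}),
\[
V_0h^{(j)}=(\partial_{p_j}h^{(j)})\,h^{(j)}\ ,\qquad
V_1h^{(j)}=(\partial_{p_j}\partial_yh^{(j)})\,h^{(j)}\ .
\]
Their local flows therefore multiply $\Phi$ by smooth positive factors. We may thus
differentiate in the complex time of each flow, in the sense of distributions. To
write the result we use the currents of the elliptic Gaudin model, cf.\ \cite{ST},
\[
J_i=\sum_{j=0}^mv_i(\ar-\kp_j)\big(S_i(p_j)\partial_{p_j}-\nu_jS_i'(p_j)\big)\ ,\qquad
X_k=\sum_{i=1}^3S_i^{(k)}(y)\,J_i\quad(k=0,1,2)\ ,
\]
where $S_i^{(k)}$ is the $k$-th derivative. The two flows give
\[
X_0\Phi=0\ ,\qquad(\partial_\ar+X_1)\Phi=0\ .
\]

Let a dot denote the $\ar$-derivative of the coefficients of an operator. From
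(\ref{eq:S}) and $v_3'=-v_1v_2$ we get $[J_1,J_2]=-{\rm i}\,\dot J_3$, and cyclically.
Using (\ref{eq:S}) once more,
\[
\sum_iJ_i^2=X_1^2-X_0X_2-X_2X_0\ ,\qquad[X_0,X_2]=\dot X_1\ .
\]
Consequently
\[
\partial_\ar^2\Phi=(X_1^2-\dot X_1)\Phi=\sum_iJ_i^2\,\Phi\ .
\]
The last operator does not involve $y$, and its coefficients are holomorphic in
$\ar$. Integrate over $y$, and pair with a test function of $z$ whose integral
against $F$ is $1$. This gives $\partial_\ar^2\ld=U\ld$ in the sense of distributions,
with $U$ holomorphic. Since $\partial_\ar^2$ is elliptic, $\ld$ is smooth.
\end{proof}

\begin{lemma}\label{lem:metric}
The eigenvalue is $\ld=4\pi/\rho_D$.
\end{lemma}

\begin{proof}
We find the singularities of $\ld(\ar)=T_\ar\Psi(z)/\Psi(z)$ at one fixed generic
state $z$. We use the bounds $1\lesssim\Psi(z')\lesssim R(y)^{-\tau-\ven}$.

\emph{The limit $\ar\to0$.} Here $y_\pm=x\pm\ar\wp'(\xi)+O(\ar^2)$, and
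\[
h_\ar\sim-\frac{(y-y_+)(y-y_-)}{2\ar}\ ,\qquad
Y:=Y_\ar(y;\xi)\sim\frac{y-y_+}{y-y_-}\ .
\]
By (\ref{eq:leg}), $L_{\kp_j}$ acts by
$Y_{\kp_j-\ar}(q_j;\xi)=Y_{\kp_j}(p_j;\xi)/Y$. Hence
$\|L_{\kp_j}\|^2\asymp|Y|+|Y|^{-1}$, and $L_{\kp_j}$ tends to $\pm I$ when $\ar\to0$
and $Y\to1$. Fix a large number $M$ and split the integral into three regions.
\begin{itemize}
\item The region $|y-x|\le M|\ar|$ contributes $O(|\ar|)$. This follows by rescaling
$y-x$ by $\ar$, since the singularities at $y_\pm$ have order at most $1+\tau<2$.
\item The region $|y-x|\ge1/M$ also contributes $O(|\ar|)$, since $K_\ar=O(|\ar|)$
there.
\item In the annulus between them the integrand is $2|\ar|\Psi(z)|y-x|^{-2}d^2y$, up
to a factor that tends to $1$ when first $\ar\to0$ and then $M\to\infty$.
\end{itemize}
Thus
\begin{equation}\label{eq:cusp}
\ld(\ar)\sim4\pi|\ar|\log(1/|\ar|)\ .
\end{equation}

\emph{The limit $\delta:=\ar-\kp_1\to0$.} Normalise $Q$ for the pair $\ar,\kp_1$ as
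in fact 4. The constant in fact 2 is then $\asymp|\delta|$. The quantity $\|\cM y\|$
equals a positive multiple of $\|y-p_1\|$ up to $O(|\delta|)$. It is also at least
$|\det\cM|/\|\cM\|\gtrsim|\delta|$. For $j\neq1$ the matrix $\cM(x,p_j)$ stays
invertible. Hence, with $h=\|h_\ar(x,y)\|$,
\[
\chi_1^2\asymp\frac{(\|y-p_1\|+|\delta|)^2}{|\delta|\,h}\ ,\qquad
\chi_j^2\asymp\frac1h\quad(j\ne1)\ .
\]
The points $p_1$, $y_\pm$ and those of $\cB$ stay apart, and the singularity at each
of them has order less than $2$. So $\ld\asymp|\ar-\kp_1|^{-t_1/2}$. The same argument
applies at every $\kp_j$.

\emph{Liouville's equation.} Put
$W=\ld\,\partial_\ar\partial_{\bar\ar}\ld-|\partial_\ar\ld|^2$. Lemma \ref{lem:ode}
gives $\partial_\ar W=0$. Since $W$ is real, it is constant, and
$\Delta\log\ld=4W/\ld^2$. Let $f(s)$ be the mean of $\log(\ld/|\ar|)$ over the circle
$|\ar|=e^{-s}$. By (\ref{eq:cusp}),
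\[
f(s)=\log(4\pi s)+o(1)\ ,\qquad f''(s)=\Big(\frac{W}{4\pi^2}+o(1)\Big)s^{-2}\ .
\]
Integrating the second relation twice and comparing with the first gives
$W=-4\pi^2$. So $4\pi/\ld$ satisfies all the conditions (\ref{eq:liou}).
\end{proof}

\begin{lemma}\label{lem:growth}
Let $1\lesssim f\lesssim w$, and let $\varpi$ be a positive measure on $\Omega$ with
$0<\int w\,d\varpi<\infty$. Then, uniformly in $n_1,\dots,n_d\ge0$,
\[
\int T_{\ar_1}^{n_1}\cdots T_{\ar_d}^{n_d}f\,d\varpi\ \asymp\ \prod_i\ld(\ar_i)^{n_i}\ .
\]
\end{lemma}

\begin{proof}
The weight $w$ is bounded where $R(x)$ is bounded below. So (\ref{eq:est}) provides
constants $c_1,c_2>0$ with $T_{\ar_i}1\ge c_1$ and $T_{\ar_i}w\le\frac12c_1w+c_2$. Let
$a_N$ and $b_N$ be the integrals obtained by applying the first $N$ factors to $w$
and to $1$. Then
\[
\frac{a_{N+1}}{b_{N+1}}\le\frac12\,\frac{a_N}{b_N}+\frac{c_2}{c_1}\ ,
\]
so $a_N\asymp b_N$. All the functions $f$ in question thus give comparable integrals,
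and $\Psi$ is one of them.
\end{proof}

\section{Stationary solutions and their exponents}

We now prove the theorems, writing $\Psi_D$ and $\ld_D$ when the divisor matters.

\paragraph{Construction of $\Prob_D$.}
The operators $P_\ar f=T_\ar(\Psi f)/(\ld(\ar)\Psi)$ are commuting Markov kernels on
$\Omega$ that preserve bounded continuous functions. The function $V=w/\Psi$ has
compact sublevel sets, because $V\gtrsim R(x)^{-\ven/4}$. By (\ref{eq:est}),
$P_{\ar_i}V\le\frac12V+c_3$ for some $c_3\geq\min V$. The probability measures with
$\int V\le2c_3$ therefore form a nonempty weakly compact convex set, which every
$P_{\ar_i}$ preserves. The Markov-Kakutani theorem gives a common invariant
probability measure $\pi_D$ in this set.

Consider a box in $\ZZ^d$. By consistency, generic values on the axes through its
lowest corner extend uniquely to a solution in the box. An increasing path from the
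lowest to the highest corner has as many vertices as these axes. Its values determine
the solution rationally, since every vertex is reached by flips. So the values on any
such path are birational coordinates on the solutions in the box.

Draw the state $z$ at the lowest corner from $\pi_D$, and run the kernels $P_{\ar_i}$
along the path. Fill the box using the equation, and transport the lines $p_j$ by the
Lax matrices. Given $z$, the values on the path have the following density with
respect to the product of the measures $\mu$:
\[
\frac{\Psi(z_{\rm end})}{\Psi(z)}\,\prod_{j}\|\Pi_{\kp_j}p_j\|^{t_j}
\prod_{\rm edges}\frac{1}{\ld(\ar_i)\,\|h_{\ar_i}\|}\ .
\]
By (\ref{eq:flip}) and the Lax equations, a flip carries this law to that of the
flipped path. So the law on the box does not depend on the path. Its restriction to a
smaller box is the law of that box: choose a path through the two extreme corners of
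the smaller box, and use the invariance of $\pi_D$. Kolmogorov's theorem now gives a
translation-invariant law on $\ZZ^d$. We define $\Prob_D$ by forgetting the lines
$p_j$.

\paragraph{Proof of Theorem \ref{thm:mom}.}
For $D=0$, equation (\ref{eq:aff}) reads
\[
\int\frac{F(y)\,d^2y}{|H(x,y,\wp(\ar))|}=\frac{\ld_0(\ar)}{|\wp'(\ar)|}\,F(x)\ .
\]
Since $H$ is symmetric, $F$ is proportional to $\psi$, as observed in \cite{EFK}. So
$P_\ar$ is the kernel (\ref{eq:markov}). By (\ref{eq:liou}),
$\Psi_0\asymp\log(2/R)$. The measure $\psi^2d^2x\propto\Psi_0^2d\mu$ is therefore
finite. It is reversible for (\ref{eq:markov}), and we take $\pi_0$ to be its
normalisation.

Now let $T_\ar$ belong to the divisor $D$. By (\ref{eq:avg}), the left-hand side of
(\ref{eq:mom}) is comparable to
\[
\prod_i\ld_0(\ar_i)^{-n_i}\int_\Omega\Psi_0(x)\,
\big(T_{\ar_1}^{n_1}\cdots T_{\ar_d}^{n_d}\Psi_0\big)(z)\,d\mu^{m+1}(z)\ .
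\]
We have $1\lesssim\Psi_0\lesssim w$, and $\Psi_0w\lesssim R^{-\tau-2\ven}$ is
integrable. Lemmas \ref{lem:growth} and \ref{lem:metric} give (\ref{eq:mom}).\qed

\paragraph{Proof of Theorem \ref{thm:lyap}.}
(a) Let $D_s=D+s[\kp]$ for $|s|\le s_0$, with $s_0>0$ so small that the same $\ven$
serves for all these divisors. Put $\phi_s=\log(\rho_D/\rho_{D_s})$. Let $\Ex^z$ be
the expectation for the chain of $D$ started at $z$. Apply Lemma \ref{lem:growth} to
$D_s$, with $f=\Psi_D$ and $\varpi=\delta_z\otimes\mu$. By (\ref{eq:avg}) we get
\begin{equation}\label{eq:cond}
\Ex^z\|\Pi_\kp(n)\|^s\ \asymp\ \exp\sum_in_i\,\phi_s(\ar_i)\qquad(n_i\ge0)\ ,
\end{equation}
with constants depending on $z$ and $s$ but not on $n$.

This holds in particular for $d=1$ and any allowed $\ar$. By H\"older's inequality,
$\phi_s(\ar)$ is therefore convex in $s$, and $\phi_0=0$. So $\phi_s/s$ is monotone in
$s$, and it has limits $G^\pm$ as $s\to0^\pm$. These limits lie between
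$-\phi_{-s_0}/s_0$ and $\phi_{s_0}/s_0$. By (\ref{eq:liou}), both bounds equal
$-\frac12\log|\ar-\kp|+O(1)$ at $\kp$, and both are bounded near the other punctures.
Moreover
\[
\Delta(\phi_s/s)=\rho_D^2\,(1-e^{-2\phi_s})/s\ .
\]
Dominated convergence shows that $G^+$ and $G^-$ satisfy (\ref{eq:green}). By
uniqueness both equal $G_D(\cdot,\kp)$. Now apply Chebyshev's inequality and the
Borel-Cantelli lemma to (\ref{eq:cond}), for small $s$ of both signs. This proves
(\ref{eq:lyap}) when all $n_i\ge0$.

For general $n$ we first note that $\log\|L_\kp\|$ is integrable. Indeed,
(\ref{eq:est}) for $D_{s_0}$ and Jensen's inequality give
$\Ex^z\log\|L_\kp\|\lesssim\log(2/R(x))\lesssim V(z)$. The exponent in the first
lattice direction is positive. By Oseledets' theorem there is thus, at each vertex, a
unique line that is contracted exponentially in this direction. The Lax matrices in
all directions preserve this field of lines. This follows from the Lax equations,
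because the norm of a single Lax matrix at distance $N$ is almost surely $e^{o(N)}$.

Let $\gamma(n)$ be the logarithm of the factor by which $\Pi_\kp(n)$ stretches this
line. It is an integrable additive cocycle. The Birkhoff limit
$\bar\gamma(n)=\lim\gamma(Nn)/N$ is invariant under all translations. It is therefore
the conditional expectation of $\gamma(n)$ on the translation-invariant events, and so
it is additive in $n$. In orthonormal frames adapted to the lines the Lax matrices are
triangular. Hence the limit in (\ref{eq:lyap}) is $|\bar\gamma(n)|$. Its values for
$n_i\ge0$ force $\bar\gamma(n)=\pm\sum_in_iG_D(\ar_i,\kp)$, which proves (a).

(b) Write $\Pi=\Pi_\kp(N,0,\dots,0)$. The functions
$f_N(\kp)=N^{-1}\log|\det(\Pi p,p')|$ are subharmonic on the stated domain, and
$\Delta f_N=2\pi\mathcal Z_N/N$. They are almost surely bounded above, uniformly in
$N$ and locally uniformly in $\kp$, by (\ref{eq:size}) and Birkhoff's theorem.

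Fix $u$ and $\kp$. Outside a set of $(p,p')$ of measure $O(N^{-2})$, the line $p$ is
at distance at least $1/N$ from $p_*$, and $p'$ is at distance at least $1/N$ from the
line of $\Pi p$. There we have
\[
N^{-2}\|\Pi\|\le|\det(\Pi p,p')|\le\|\Pi\|\ .
\]
Combine this with (a), the Borel-Cantelli lemma and Fubini's theorem. For almost all
$(u,p,p')$ we find that $f_N\to G_D(\ar_1,\cdot)$ almost everywhere. By the compactness
theorem for subharmonic functions \cite[Thm.~4.1.9]{Hor}, the convergence holds in
$L^1_{\rm loc}$. Taking Laplacians and using the symmetry of $G_D$ gives
(\ref{eq:dos}). No mass sits at the $\kp_j$, because the limit is bounded there.

(c) The function $G=G_D(\ar_1,\cdot)$ determines $\rho_D^2=\Delta G/2G$, and hence $D$.
So two different divisors give different almost sure exponents at some $\kp$.\qed

\section{Discussion}

We have shown that the consistency of Adler's equation extends from its solutions to
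a family of probability measures on them. On these measures the Lax problem of
\cite{Nij} has an exactly computable spectrum. One consequence is that its spectral
parameter cannot be removed by any measurable translation-covariant gauge
transformation, even a nonlocal one. Such a transformation preserves the limit
(\ref{eq:lyap}), which depends on $\kp$. On the two-dimensional lattice,
(\ref{eq:lyap}) also gives for each $\kp$ the single direction in which the growth
rate of the wave function vanishes. Its slope is $-G_D(\ar_1,\kp)/G_D(\ar_2,\kp)$.

For positive $t_j$ the condition $|D|<2$ is sharp. By (\ref{eq:size}), the moment of a
single step involves $\int\|h_\ar\|^{-1-\sum t_j/2}d\mu$, which diverges when
$\sum t_j\ge2$. The geometry has the same threshold, since by Gauss-Bonnet the area of
$\rho_D$ is $\pi(2-\sum t_j)$. For mixed signs the metric exists in the larger range
$t_j>-2$, $\sum t_j<2$. Our estimates do not cover all of this range.

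The measure $\Prob_D$ weights $\Prob_0$ by powers of the norms of transfer matrices. It
thus plays the part of a generalised Gibbs ensemble, with (\ref{eq:mom}) as its free
energy. From this point of view Liouville's equation takes the place of the
thermodynamic Bethe ansatz equation of the Toda lattice. There too the density of
states arises by differentiating with respect to a parameter \cite{Spohn}. We have not
treated real solutions or degenerate curves, and we do not know whether limits of the
$\Prob_D$ exhaust the sufficiently regular invariant measures of Q4.

\end{document}
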